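\documentclass{amsproc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\pp}{{\mathbb P}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ut}{\widetilde{U}}
\newcommand{\Yh}{\widehat{Y}}

\begin{document}

\title[Nef divisors and fundamental groups]{Lefschetz and Zariski theorems for nef divisors on open varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 14F35, 32J27; Secondary 14C20, 32U05}

\keywords{Fundamental group, Logarithmic form, Nef divisor, Nodal curve, Quasiprojective variety, Weak Lefschetz theorem}

\begin{abstract}
Let $R$ be a proper analytic subset of a compact K\"ahler manifold $X$, and $D$ a connected nef effective divisor, possibly contained in $R$. Unless $D$ is supported on a fiber of a map to a curve, every neighborhood of $D$ carries a subgroup of index at most two of $\pi_1(X-R)$. We also settle the equality case of Nori's commutativity theorem for complements of nodal curves: the kernel remains abelian when $B^2=2r(B)$, provided that the normalization of $B$ is not a fiber in its own tubular neighborhood. Both results come from a connectedness theorem for immersed nef divisors.
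\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact K\"ahler manifold, $R\subset X$ a proper analytic subset, and $D$ a compact divisor immersed in $X$. We would like to know how much of $\pi_1(X-R)$ can be seen in a tube around $D$. For $X$ projective and $D$ with ample normal bundle, Nori \cite{Nori} proved that the tube carries a subgroup of finite index. From this he obtained a generalization of Zariski's conjecture, itself proved by Fulton \cite{Fulton} and Deligne \cite{Deligne}. If $C$ is a nodal curve on a projective surface, and each component $B$, with $r(B)$ nodes, satisfies $B^2>2r(B)$, then the kernel of $\pi_1(X-C)\rightarrow\pi_1(X)$ is abelian.

The number $B^2-2r(B)$ is the degree of the normal bundle of the normalization. Both conclusions fail when it is negative, as one sees from the diagonal in the square of a curve of genus at least two. They can also fail for a fiber of a fibration, where it is zero. The problem is whether fibers are the only exceptions in degree zero. A normal bundle of infinite order is the main difficulty, since the holomorphic functions on the tube are then constant.

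For smooth embedded curves in a surface and $R=\emptyset$, the Lefschetz part of the problem has been solved. Campana \cite{Campana} showed that a curve with torsion normal bundle, whose fundamental group has image of infinite index, is a fiber. Dingoyan \cite{Dingoyan} treated curves of self-intersection zero without the torsion hypothesis. This is the closest earlier work. Finite coverings can be handled by the theorem of Totaro \cite{Totaro} and Pereira \cite{Pereira} on three disjoint divisors. For Zariski's problem, however, we need to consider infinite coverings ramified along $D$ itself, and to let $D$ cross itself.

We treat that situation here, in any dimension and with no restriction on the singularities of $D$ or $R$. The central statement is Theorem \ref{thm-main}: fibers being excluded, each lift of an immersed nef divisor to the universal covering of $X-R$ meets all the other lifts, with at most one exception. For an embedded divisor, it follows that the tube carries a subgroup of index at most two (Theorem \ref{thm-lefschetz}). This applies in particular to the fundamental group at infinity of an open surface. For nodal curves, it follows that Nori's commutativity theorem holds with $B^2\geq 2r(B)$, again with fibers excluded (Theorem \ref{thm-zariski}).

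Finite coverings are discussed in \S\ref{sec-finite}, and the geometry of the tube in \S\ref{sec-tube}. In \S\ref{sec-infinite} we construct, on an infinite covering, a closed logarithmic form with real residues and imaginary periods. The use of a Hodge index theorem in infinite volume for this problem is due to Dingoyan. The treatment of $R$ by a complete metric follows Demailly \cite{Demailly} and Napier--Ramachandran \cite{NR}, and the comparison of two foliations is a form of the cup product argument of Gromov \cite{Gromov} and Delzant--Gromov \cite{DG}. Our coverings do not have bounded geometry, so we rely on truncation estimates of the kind introduced by Boccardo and Gallou\"et \cite{BG}. They let us extend the form across $R$, and show that it acquires no residue along the other lifts.

One part of Nori's statement is not recovered. For a divisor with self-crossings we prove that the subgroup carried by the tube has finitely many double cosets, and this is weaker than finite index. The remaining case is described in \S\ref{sub-question}.

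\section{Preliminary definitions}

Fix a compact connected K\"ahler manifold $(X,\omega)$ of dimension $n\geq 2$ and a closed analytic subset $R\neq X$, which may be empty. Put $U:=X-R$, and let $\Ut\rightarrow U$ be the universal covering, with group $\Gamma$. Normalize $d^c$ so that $dd^c\log|f|=[{\rm div}(f)]$. We will often use the fact that a connected complex manifold stays connected when a proper analytic subset is removed.

\subsection{Immersed divisors}
An {\em immersed divisor} consists of a local biholomorphism $\nu:N\rightarrow X$ and a nonzero effective divisor $D$ on $N$ with compact support $|D|$. We require that a general point of each irreducible component of $\nu(|D|)$ have just one preimage in $|D|$. Write $D=D_1+\ldots+D_k$ for the decomposition into {\em connected} components. We may assume that $N$ is a disjoint union of connected neighborhoods $N_i$ of the $|D_i|$. Put
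$$
N_i^o:=N_i-\nu^{-1}(R).
$$

Say that $D$ is {\em nef} if, for every holomorphic map to $|D|$ from a compact K\"ahler manifold $(Z,\omega_Z)$ of dimension $m\geq 1$,
$$
\int_Z c_1(\Oo(D))\wedge\omega_Z^{m-1}\geq 0 .
$$
This condition is preserved by proper pullback, and holds for a divisor on $X$ which is nef in the usual sense. On a surface, it says that $D$ has nonnegative degree on each of its irreducible components. {\em From now on $D$ is assumed to be nef.}

The component $D_i$ is {\em of fiber type} if $|D_i|$ is the zero set of a holomorphic function on some neighborhood of $|D_i|$ in $N_i$. It is {\em flat} if on some neighborhood there is a function $u_0$ with
$$
dd^cu_0=[A],
$$
where $A$ is an effective divisor with support $|D_i|$. In that case $u_0$ is locally of the form $\log|f|$, and the local equation $f$ of $A$ is unique up to a constant of modulus one.

\subsection{Intersection numbers}
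For divisors $E,E'$ on a K\"ahler manifold of dimension $n$, with $E$ compact, put
$$
E\cdot E':=\int_E c_1(\Oo(E'))\wedge\omega^{n-2}.
$$
This is symmetric when both are compact. For effective divisors without common components it is nonnegative, and it is positive if they meet. If $E$ is an irreducible component of $D_i$, then $E\cdot D_i\geq 0$. Indeed, $E$ has a K\"ahler resolution, on which the pullback of $\omega$ is a limit of K\"ahler classes.

\begin{lemma}
\label{lem-push}
Suppose $\nu|_{N_i}$ is a composition of local biholomorphisms $\mu:N_i\rightarrow W$ and $W\rightarrow X$. Put $F:=\mu_{\ast}D_i$. Then $F\cdot E\geq 0$ for every effective divisor $E$ on $W$. If $F\cdot E=0$, every irreducible component of $\mu^{\ast}E$ which meets $|D_i|$ is contained in $|D_i|$.
\end{lemma}
\begin{proof}
Write $\mu^{\ast}E=A+A'$, where $A$ is supported in $|D_i|$ and $A'$ has no component in common with $D_i$. Then $F\cdot E=A\cdot D_i+D_i\cdot A'$. Both terms are nonnegative, and the second vanishes only if $A'$ misses $|D_i|$.
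\end{proof}

Generic injectivity of $\nu$ on $|D|$ was not used in this lemma.

\subsection{Lifts}
Triangulate $N$ compatibly with $|D|$ and $\nu^{-1}(R)$, and replace $N_i$ by the open star of $|D_i|$ in the barycentric subdivision. A compact subset of $N_i^o$ can then be pushed arbitrarily close to $|D_i|$ without leaving $N_i^o$. Hence $\pi_1(V-\nu^{-1}(R))\rightarrow\pi_1(N_i^o)$ is surjective for each connected open neighborhood $V\subset N_i$ of $|D_i|$. The following definitions are therefore unaffected by further shrinking.

A {\em lift} of $D_i$ is a connected component $a$ of $N_i^o\times_U\Ut$. The group $\Gamma$ permutes the lifts of $D_i$ transitively. The stabilizer $H_a$ is a conjugate of the image of $\pi_1(N_i^o)\rightarrow\pi_1(U)$, and $a/H_a=N_i^o$.

Two lifts, of the same or of different components, are {\em disjoint} if their images in $\Ut$ are disjoint once $N$ is small enough. Otherwise they {\em meet}.

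\begin{lemma}
\label{lem-meet}
If $a$ and $b$ meet, there are $y,y'\in|D|$ with the same image $x\in X$, having the following property. Let $V$ be a connected open neighborhood of $x$ with sections $s,s'$ of $\nu$ through $y,y'$. Then some component of the preimage of $V-R$ in $\Ut$ is carried into $a$ by $s$, and into $b$ by $s'$.

The pairs of lifts which meet form finitely many $\Gamma$-orbits.
\end{lemma}
\begin{proof}
There are points $(y_l,\tilde{x}_l)\in a$ and $(y'_l,\tilde{x}_l)\in b$ with $y_l$ and $y'_l$ approaching $|D|$. Pass to a subsequence with limits $y,y'$, and take the component containing $\tilde{x}_l$ for $l$ large.

Since $V-R$ is connected, $\Gamma$ permutes the components of its preimage transitively. Thus $(V,s,s')$ determines the orbit of $(a,b)$. Finitely many such triples cover the compact set $|D|\times_X|D|$.
\end{proof}

\begin{theorem}
\label{thm-main}
Let $D$ be an immersed nef divisor with no connected component of fiber type. Then each lift is disjoint from at most one other lift. If $a$ and $b$ are disjoint, then $H_a=H_b$, and this subgroup has finite index in $\Gamma$.
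\end{theorem}

The proof occupies the next three sections, and is completed in \S\ref{sub-proof}.

\section{The case of a finite covering}
\label{sec-finite}

\subsection{An example}
\label{sub-example}
The exceptional lift can occur. Let $\pi:S'\rightarrow S$ be a connected \'etale double covering of a curve of genus at least two, with involution $\iota$. Choose a line bundle $L$ on $S'$ such that $L\otimes\iota^{\ast}L^{-1}$ has infinite order, and put $X:=\pp(\pi_{\ast}L)$. The double covering $\pp(L\oplus\iota^{\ast}L)$ has two disjoint sections, exchanged by the involution. Their image is a smooth curve $D\cong S'$ whose normal bundle has degree zero and infinite order. It is nef and not of fiber type, and $\pi_1(D)$ has index two in $\pi_1(X)=\pi_1(S)$.

\subsection{Disjoint divisors}
On a compact K\"ahler manifold, the Hodge index theorem says that two disjoint nonzero effective divisors with $F\cdot F\geq 0$ and $F'\cdot F'\geq 0$ have proportional real classes, and that $F\cdot F=F'\cdot F'=0$. With three divisors there is a stronger conclusion.

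\begin{theorem}[\cite{Totaro} \cite{Pereira}]
\label{thm-three}
Let $F_1,F_2,F_3$ be pairwise disjoint connected nonzero effective divisors on a compact connected K\"ahler manifold, with proportional real cohomology classes. Then there is a holomorphic map with connected fibers onto a smooth curve, sending each $F_i$ to a point.
\end{theorem}

\begin{proposition}
\label{prop-finite}
Let $a$ be a lift of $D_i$ whose stabilizer has finite index.
\newline
(1) If $a$ is disjoint from some lift $b$, then $D_i$ is flat.
\newline
(2) If $a$ is disjoint from two distinct lifts $b,c$ whose stabilizers have finite index, then $D_i$ is of fiber type.
\end{proposition}
\begin{proof}
Choose a normal subgroup $\Gamma'\subset\Gamma$ of finite index which fixes $a$, and in case (2) also fixes $b$ and $c$. By Grauert--Remmert \cite{GR}, the covering $\Ut/\Gamma'$ extends to a finite ramified covering of $X$. Resolve its singularities by a projective morphism. We get a compact K\"ahler manifold $X'\rightarrow X$ containing $\Ut/\Gamma'$ as the preimage of $U$. Intersection numbers are now taken with a K\"ahler form of $X'$.

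The manifold $N\times_XX'$ is proper over $N$ and locally biholomorphic to $X'$. Its components correspond to the $\Gamma'$-orbits of lifts. Let $N_a$ be the component corresponding to $a$, let $D_a$ be the pullback of $D$ to $N_a$, and let $F_a$ be the direct image of $D_a$ in $X'$. Use the same notation for the other lifts. The divisor $D_a$ is compact and nef. It is connected, because the preimages in $N_a$ of the small connected neighborhoods of $|D_i|$ are connected, and form a basis of neighborhoods of $|D_a|$. So Lemma \ref{lem-push} applies to $F_a$, and likewise to $F_b$ and $F_c$.

Since $\Gamma'$ fixes $a$, every $\Gamma'$-translate of $b$ is disjoint from $a$. For $N$ small, the images of $N_a$ and $N_b$ in $X'$ are thus open sets with no common point over $U$, so they are disjoint. By the Hodge index theorem, $F_a\cdot F_a=0$ and $F_a$ is cohomologous to $\lambda F_b$ for some $\lambda>0$.

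The $dd^c$-lemma gives a function $u$ on $X'$ with $dd^cu=[F_a]-\lambda[F_b]$. By the equality case of Lemma \ref{lem-push}, after shrinking $N_i$ the pullback of $F_a$ to $N_a$ has support $|D_a|$. Pull $u$ back to $N_a$ and take its direct image by the proper map $N_a\rightarrow N_i$. This is a function $u_0$ as required for (1).

In case (2), the classes of $F_a,F_b,F_c$ are proportional and of square zero, so $F_b\cdot F_c=0$. By Lemma \ref{lem-push}, any irreducible component of $F_c$ meeting $F_b$ lies in $|F_b|$. Since $F_c$ is connected, it is either disjoint from $F_b$ or contained in $|F_b|$. But $F_c$ has a point $x'$ whose image in $X$ has a unique preimage $y$ in $|D|$. The point $(y,x')$ belongs to $N_c$, hence not to $N_b$, so $x'\notin|F_b|$. The three divisors are therefore pairwise disjoint.

Theorem \ref{thm-three} gives a map from $X'$ to a curve which contracts $F_a$. The fiber $E$ containing $F_a$ satisfies $F_a\cdot E=0$. By Lemma \ref{lem-push}, a local coordinate on the curve pulls back to a function near $|D_a|$ with zero set $|D_a|$. Its norm under $N_a\rightarrow N_i$ is a holomorphic function near $|D_i|$ with zero set $|D_i|$.
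\end{proof}

\section{The foliation around a flat divisor}
\label{sec-tube}

In this section suppose that $D_j$ is flat but not of fiber type, with $u_0=\log|f|$ as in the definition. Near its zero set, a holomorphic function has no critical points outside that set. After shrinking, we may therefore assume that $u_0:N_j\rightarrow[-\infty,t_0)$ is proper, and is a submersion off $|D_j|$. Then $N_j-|D_j|$ is diffeomorphic to the product of a level set with an interval. In particular the level sets are compact and connected.

The closed form $d^cu_0=d(\arg f)/2\pi$ has a nonzero integer among its periods on $N_j-|D_j|$. If the group of periods were cyclic, a power of $f$ would be single-valued and $D_j$ would be of fiber type. So the periods are dense in $\rr$.

The equation $\partial u_0=0$ defines a foliation of $N_j-|D_j|$ by complex hypersurfaces. Each leaf is dense in its level set. To see this, take a vector field on the level set on which $d^cu_0$ equals $1$. Its flow permutes the leaves transitively, and takes every leaf to itself at a time equal to any period. It follows that no leaf is contained in $\nu^{-1}(R)$, and that the intersection of each leaf with $N_j^o$ is connected.

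\begin{lemma}
\label{lem-tube}
Let $M\rightarrow N_j^o$ be a connected covering, and $u$ a real pluriharmonic function on $M$ with $\partial u\wedge\partial u_0=0$. Suppose each point of $N_j^o$ has a neighborhood $V$ such that, for all real $s<t$, the function $|du|^2$ is integrable on the part of $\{s<u<t\}$ lying over $V$. Then
$$
u=\lambda u_0+{\rm const}
$$
for some $\lambda\in\rr$. If $\lambda\neq 0$, the covering is finite.
\end{lemma}
\begin{proof}
Work on the connected manifold obtained by removing the preimage of $|D_j|$ from $M$. There we have $\partial u=\Phi\,\partial u_0$ with $\Phi$ holomorphic. Both forms are closed, so $u$ and $\Phi$ are constant along the lifted leaves.

Suppose $\Phi$ is not real at some point. Around its image choose a small coordinate box $V$, the product of a square in $z$ and a ball in $z'$, in which $u_0={\rm Re}\,z$. Let $V_1$ be the sheet over $V$ through our point. We can assume that on $V_1$ we have $s<u<t$ and $|{\rm Im}\,\Phi|>\delta>0$. On this sheet, $u$ depends only on $z$ and is strictly monotone in ${\rm Im}\,z$.

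Take any $x\in V$. Its leaf contains infinitely many plaques $\{z=z_l\}$ of $V$, with the same real part and distinct imaginary parts. Join each plaque to $x$ by a path in the leaf which stays in $N_j^o$, and lift the path starting from $V_1$. At the endpoints, $u$ takes distinct values, all in $(s,t)$, and $|\Phi|>\delta$. So the open set $\{s<u<t,\;|\Phi|>\delta\}$ has infinitely many points over every $x\in V$. Since $|du|=|\Phi|\,|du_0|$, this contradicts integrability.

Thus $\Phi$ is real, hence equal to a constant $\lambda$. If $\lambda\neq0$, all the sheets over a small box contribute the same positive amount to the integral over a fixed set $\{s<u<t\}$. There can only be finitely many of them.
\end{proof}

\section{The case of an infinite covering}
\label{sec-infinite}

\subsection{A complete metric}
By \cite[\S 1]{Demailly} there is a smooth function $\psi\leq-1$ on $U$, tending to $-\infty$ along $R$, with $dd^c\psi\geq-\omega/2$. Put $\varphi:=-\log(-\psi)$ and
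$$
\eta:=\omega+dd^c\varphi\;\geq\;\tfrac12\omega+d\varphi\wedge d^c\varphi .
$$
The function $\varphi$ is proper and has bounded gradient for $\eta$, so $\eta$ is a complete K\"ahler metric on $U$. Its volume is at most $\int_X\omega^n$, as one sees by replacing $\varphi$ with a regularized maximum of $\varphi$ and a very negative constant. Smooth forms on $X$ are bounded for $\eta$. Also, for $0\leq m<n$,
\begin{equation}
\label{eq-tau}
\eta^m-\omega^m=d\tau_m,\qquad \tau_m:=d^c\varphi\wedge\sum_{l=0}^{m-1}\eta^l\wedge\omega^{m-1-l},
\end{equation}
and $\tau_m$ is bounded.

Let $p:Y\rightarrow U$ be a connected covering of infinite degree. We add to $Y$ the points over $R$ at which it is unramified. More precisely, let $\Yh\rightarrow X$ be the \'etale space of the sheaf whose sections over $V$ are the continuous sections of $p$ over $V-R$. For connected $V$, two such sections which agree at one point are equal, so $\Yh$ is Hausdorff. It is a connected complex manifold, locally biholomorphic to $X$, and $Y$ is the preimage of $U$. A compact subset of $\Yh$ meets $Y$ in a set of finite $\eta$-volume.

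Unless otherwise indicated, norms on $Y$ refer to $\eta$ and the measure $\eta^n$. For a real $(1,1)$-form $\alpha$, let $\Lambda\alpha$ be the sum of its eigenvalues and $|\alpha|^2$ the sum of their squares. Then
\begin{equation}
\label{eq-index}
n(n-1)\,\alpha^2\wedge\eta^{n-2}=\bigl((\Lambda\alpha)^2-|\alpha|^2\bigr)\eta^n .
\end{equation}
Put $\Delta:=\Lambda dd^c$ and $|dv|^2:=\Lambda(dv\wedge d^cv)$.

Completeness has two standard consequences. First, the integral of $d\beta$ vanishes if $\beta$ has degree $2n-1$ and both $\beta$ and $d\beta$ are integrable \cite{Gaffney}. Second, $C_c^{\infty}(Y)$ is dense in $W^{1,2}(Y)$, and $\Delta$ is essentially self-adjoint on it \cite{Strichartz}. On the domain of $\Delta$ we have $-\langle\Delta v,v\rangle=\|dv\|^2$. The kernel of $\Delta$ in $L^2$ is zero because $Y$ has infinite volume.

\subsection{The logarithmic potential}
The logarithmic form mentioned in the introduction is $2\partial u$, for the following function $u$.

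\begin{proposition}
\label{prop-potential}
Let $F$ be a nonzero compact effective divisor on $\Yh$ with $F\cdot F\geq0$, and let $K$ be a compact neighborhood of $|F|$. Then $F\cdot F=0$, and there is a function $u$ on $\Yh$ with $dd^cu=[F]$, having the following properties.
\newline
(1) For real $s<t$, the function $|du|^2$ is integrable on $\{s<u<t\}\cap(Y-K)$.
\newline
(2) If $T$ is a smooth bounded closed semipositive $(1,1)$-form on $Y$ vanishing on $K\cap Y$, then $du\wedge d^cu\wedge T\wedge\eta^{n-2}=0$ on $Y-K$.
\newline
(3) Let $\beta$ be a smooth square integrable $(n-1,n-1)$-form on $Y$ vanishing on $K\cap Y$. If $dd^c\beta$ has compact support in $Y$ and integral zero, then $\int u\,dd^c\beta=0$.
\end{proposition}
\begin{proof}
Choose a smooth metric on $\Oo(F)$ for which the canonical section has norm $1$ outside $K$. Let $g$ be the logarithm of this norm. Then $dd^cg=[F]-\gamma$, where $\gamma$ is smooth, and both $g$ and $\gamma$ are supported in $K$. We will find a smooth function $w$ on $\Yh$ with $dd^cw=\gamma$, and put $u:=g+w$. It is then enough to check (1), (2), (3) for $w$.

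\medskip
{\em Approximate solutions.}
By \eqref{eq-tau} and Gaffney's theorem,
$$
\int_Y\gamma^2\wedge\eta^{n-2}=\int_{\Yh}\gamma^2\wedge\omega^{n-2}=F\cdot F.
$$
The function $h:=\Lambda\gamma$ lies in $L^1\cap L^2$. For $v\in C_c^{\infty}(Y)$, formula \eqref{eq-index} and Stokes' theorem give
\begin{equation}
\label{eq-norms}
\|dd^cv\|=\|\Delta v\|,\qquad
\|dd^cv-\gamma\|^2=\|\Delta v-h\|^2-n(n-1)F\cdot F .
\end{equation}
Therefore each $v$ in the domain of $\Delta$ can be approximated by functions in $C_c^{\infty}(Y)$, with convergence of $v$, $dv$ and $dd^cv$ in $L^2$. In particular \eqref{eq-norms} holds for such $v$.

For $\eps>0$, put
$$
v_{\eps}:=(\Delta-\eps)^{-1}h,\qquad\alpha_{\eps}:=dd^cv_{\eps}-\gamma .
$$
Since $\ker\Delta=0$, the spectral theorem gives $\|\eps v_{\eps}\|\rightarrow0$ as $\eps\rightarrow0$. Now \eqref{eq-norms} and $F\cdot F\geq 0$ imply
\begin{equation}
\label{eq-alpha}
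F\cdot F=0,\qquad\|\alpha_{\eps}\|=\eps\|v_{\eps}\|\rightarrow0 .
\end{equation}
By approximation, for any smooth $(n-1,n-1)$-form $\beta$ on $Y$ with $\beta$ and $dd^c\beta$ square integrable,
\begin{equation}
\label{eq-weak}
\int v_{\eps}\,dd^c\beta=\int(\gamma+\alpha_{\eps})\wedge\beta .
\end{equation}
The same approximation and the inequality $\eta\geq\omega/2$ show that $v_{\eps}$ belongs to $W^{1,2}(\Yh,\omega)$.

\medskip
{\em Passage to the limit.}
For $s<t$, let $\kappa$ be the Lipschitz function with $\kappa(0)=0$ whose derivative is the characteristic function of $(s,t)$. Then $x\kappa(x)\geq0$ and $|\kappa|\leq t-s$. Pairing $\Delta v_{\eps}=h+\eps v_{\eps}$ with $\kappa(v_{\eps})$ gives
\begin{equation}
\label{eq-layer}
\int_{\{s<v_{\eps}<t\}}|dv_{\eps}|^2\;\leq\;-\langle h,\kappa(v_{\eps})\rangle\;\leq\;(t-s)\|h\|_{L^1}.
\end{equation}

Fix a small ball in $Y$, let $m_{\eps}$ be a median of $v_{\eps}$ on it for the measure $\omega^n$, and put $w_{\eps}:=v_{\eps}-m_{\eps}$. Let $G\subset\Yh$ be a relatively compact connected smooth domain containing the ball, with the metric $\omega$. For $l>0$, each of the functions $\min(w_{\eps}^{\pm},l)$ vanishes on at least half of the ball. By \eqref{eq-layer} its Dirichlet integral is $O(l)$, uniformly in $\eps$. The Sobolev--Poincar\'e inequality, with exponent $2n/(n-1)$, gives
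$$
{\rm vol}_{\omega}\bigl(G\cap\{|w_{\eps}|>l\}\bigr)\leq C_G\,l^{-n/(n-1)} .
$$
Thus the $w_{\eps}$ are uniformly integrable on $G$. For fixed $l$, their truncations are relatively compact in $L^2(G)$ by Rellich's theorem. Along a sequence $\eps\rightarrow0$, we conclude that $w_{\eps}$ converges to a function $w$, both in $L^1_{\rm loc}(\Yh,\omega)$ and almost everywhere.

If $\int dd^c\beta=0$, we may replace $v_{\eps}$ by $w_{\eps}$ in \eqref{eq-weak}. Taking for $\beta$ a test form on $\Yh$ and using \eqref{eq-alpha}, we get $dd^cw=\gamma$ on all of $\Yh$. In particular $w$ is smooth there. Taking $\beta$ as in (3) proves (3). Property (1) follows from \eqref{eq-layer} by lower semicontinuity of the Dirichlet integral, applied to the truncations.

It remains to prove (2). Put $S:=T\wedge\eta^{n-2}$. This form is closed, semipositive and bounded, and $\gamma\wedge S=0$. After passing to a subsequence, the medians $m_{\eps}$ are either bounded or tend to $\pm\infty$.

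\medskip
{\em Bounded medians.}
In this case $v_{\eps}$ is bounded in $L^1(K,\omega)$. Using \eqref{eq-tau} and integrating by parts, we get
$$
\|dv_{\eps}\|^2+\eps\|v_{\eps}\|^2=-n\int v_{\eps}\,\gamma\wedge(\omega^{n-1}+d\tau_{n-1})\leq C+C\|dv_{\eps}\| .
$$
So the left side is bounded. It is equal to $\int(x+\eps)^{-1}d\sigma(x)$, where $\sigma$ is the spectral measure of $h$ for $-\Delta$. Hence $\int x^{-1}d\sigma(x)<\infty$, and dominated convergence gives
$$
\eps\|v_{\eps}\|^2=\int\frac{\eps}{(x+\eps)^2}\,d\sigma(x)\rightarrow0 .
$$
Therefore
$$
\int dv_{\eps}\wedge d^cv_{\eps}\wedge S=-\int v_{\eps}\,\alpha_{\eps}\wedge S\leq C\|v_{\eps}\|\,\|\alpha_{\eps}\|=C\eps\|v_{\eps}\|^2\rightarrow0 .
$$
The forms $dv_{\eps}$ converge weakly in $L^2$ to $dw$. By lower semicontinuity, the nonnegative form $dw\wedge d^cw\wedge S$ has integral zero, so it vanishes.

\medskip
{\em Unbounded medians.}
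Suppose $m_{\eps}\rightarrow-\infty$. The other case is identical after changing the signs of $v_{\eps}$, $w$ and $\gamma$.

We first show that $w$ is bounded below. Take $s<t<\min_Kw$, and use the first inequality of \eqref{eq-layer} for the interval $(s+m_{\eps},t+m_{\eps})$. Once $t+m_{\eps}<0$, the corresponding function $\kappa$ vanishes to the right of this interval. Thus
$$
\int_{\{s<w_{\eps}<t\}}|dw_{\eps}|^2\leq(t-s)\int_{\{w_{\eps}<t\}}|h| .
$$
The right side tends to zero by dominated convergence, since $h$ is supported in $K$. Hence $dw=0$ on $\{s<w<t\}$ for all $s<t$. As $Y$ is connected and $w$ takes values greater than $t$, we get $w\geq t$ everywhere.

For $\xi\in C_c^{\infty}(Y)$, apply Stokes' theorem to $\xi^2e^{-w}d^cw\wedge S$. Since $dd^cw\wedge S=0$, the Cauchy--Schwarz inequality gives
\begin{equation}
\label{eq-cutoff}
\int\xi^2e^{-w}\,dw\wedge d^cw\wedge S\leq4\int e^{-w}\,d\xi\wedge d^c\xi\wedge S\leq C\|d\xi\|^2 .
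\end{equation}
By density and Fatou's lemma, this holds for all $\xi\in W^{1,2}(Y)$. Take
$$
\xi_{\eps}:=\min\bigl(\max(v_{\eps}/m_{\eps},0),1\bigr).
$$
These functions tend to $1$ almost everywhere, because $v_{\eps}/m_{\eps}=1+w_{\eps}/m_{\eps}$. By \eqref{eq-layer}, we have $\|d\xi_{\eps}\|^2\leq\|h\|_{L^1}/|m_{\eps}|\rightarrow0$. Fatou's lemma in \eqref{eq-cutoff} now gives $dw\wedge d^cw\wedge S=0$.
\end{proof}

\subsection{Restriction to another tube}

\begin{proposition}
\label{prop-infinite}
Let $a$ be a lift of $D_i$ whose stabilizer has infinite index.
\newline
(1) The component $D_i$ is flat.
\newline
(2) If $D_j$ is flat but not of fiber type, then $a$ meets every lift of $D_j$.
\end{proposition}
\begin{proof}
Put $Y:=\Ut/H_a$. The map $N_i^o=a/H_a\rightarrow Y$ extends, by the definition of $\Yh$, to a local biholomorphism $\mu:N_i\rightarrow\Yh$. Let $F:=\mu_{\ast}D_i$. Lemma \ref{lem-push} gives $F\cdot F\geq0$. By Proposition \ref{prop-potential}, $F\cdot F=0$ and $[F]=dd^cu$. The equality case of Lemma \ref{lem-push} says that near $|D_i|$ the support of $\mu^{\ast}F$ is $|D_i|$. The function $u\circ\mu$ therefore proves (1).

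For (2), suppose $b$ is a lift of $D_j$ disjoint from $a$. Shrink $N$ so that their images in $\Ut$ are disjoint, and so that $N_j$ has the form described in \S\ref{sec-tube}. Let $M$ be the image of $b$ in $N_j^o\times_UY$. It is a connected covering of $N_j^o$. Its image in $Y$ is disjoint from $\mu(N_i)$, because the image of $a$ in $\Ut$ is $H_a$-invariant. Choose $K\subset\mu(N_i)$ in Proposition \ref{prop-potential}. Then $u$ pulls back to a pluriharmonic function on $M$.

We check the hypotheses of Lemma \ref{lem-tube}. If $\nu$ is injective on an open set $V\subset N_j$, the part of $M$ over $V$ maps injectively to $Y$. So the integrability hypothesis follows from \ref{prop-potential}(1).

Next, choose a nonzero smooth function $\rho\geq0$ with compact support in $(-\infty,t_0)$, and put
$$
T_0:=\rho(u_0)\,du_0\wedge d^cu_0 .
$$
This is a smooth closed semipositive form with compact support in $N_j$. On the support of its pullback to $M$, the local biholomorphism $M\rightarrow Y$ is proper with fibers of bounded cardinality. The direct image of this pullback is therefore a form $T$ as in \ref{prop-potential}(2). All the terms in the direct image are semipositive, so
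$$
du\wedge d^cu\wedge T_0\wedge\eta^{n-2}=0\qquad\mbox{on }M.
$$
This says that $\partial u\wedge\partial u_0=0$ where $\rho(u_0)>0$. The same holds everywhere by analytic continuation.

Lemma \ref{lem-tube} now gives $u=\lambda u_0+{\rm const}$ on $M$. If $\lambda=0$, then $u$ is constant on a nonempty open subset of the connected manifold $\Yh-|F|$. Being pluriharmonic there, it is constant, which contradicts $dd^cu=[F]$.

So $\lambda\neq0$, and $M\rightarrow N_j^o$ has finite degree $q$. Since $u$ is smooth on $M$, we must have $|D_j|\subset\nu^{-1}(R)$. In other words, the logarithmic form has a nonzero residue along a divisor at infinity. We rule this out using \ref{prop-potential}(3).

Around a general point of $|D_j|$, take a polydisc with coordinates $(z,z')$ on which $\nu$ is injective, $\nu^{-1}(R)$ is given by $z=0$, and $u_0=e\log|z|$ with $e>0$. Let $\chi(z)$ be a smooth compactly supported function equal to $1$ near $0$. Let $\theta(z')$ be a smooth compactly supported form of top degree in $z'$, with integral $1$. Pull $\chi\theta$ back to the part of $M$ over the polydisc, viewed as an open subset of $Y$, and extend it by zero.

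The resulting form $\beta$ is smooth and bounded, its support has finite volume, and it vanishes on $K\cap Y$. The form $dd^c\beta$ is the pullback of $dd^c\chi\wedge\theta$. It has compact support in $Y$ and integral zero. However,
$$
\int u\,dd^c\beta=q\lambda e\int\log|z|\;dd^c\chi=q\lambda e\neq0 .
$$
This contradicts \ref{prop-potential}(3).
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}
\label{sub-proof}

Let $a$ and $b$ be disjoint lifts of $D_i$ and $D_j$. The component $D_j$ is flat: use Proposition \ref{prop-finite}(1) if $H_b$ has finite index, and Proposition \ref{prop-infinite}(1) otherwise. By hypothesis it is not of fiber type. Proposition \ref{prop-infinite}(2) then shows that $H_a$ has finite index. By symmetry, so does $H_b$.

The same applies to any other lift disjoint from $a$. By Proposition \ref{prop-finite}(2), therefore, $b$ is the only lift disjoint from $a$. It follows that $H_a$ fixes $b$. Symmetrically $H_b$ fixes $a$, so $H_a=H_b$. \hfill$\Box$

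\section{Consequences for the fundamental group}

\subsection{Embedded divisors}

\begin{theorem}
\label{thm-lefschetz}
Let $X$ be a compact connected K\"ahler manifold of dimension at least two, and $D$ a nonzero nef effective divisor with connected support. Suppose $|D|$ is not a fiber of a holomorphic map from $X$ onto a curve. Then for every closed analytic subset $R\neq X$ and every connected open neighborhood $N$ of $|D|$, the image of
$$
\pi_1(N-R)\rightarrow\pi_1(X-R)
$$
has index at most two.
\end{theorem}
\begin{proof}
First we check that $D$ is not of fiber type. Otherwise, a function $f$ with zero set $|D|$ gives a proper map from a neighborhood of $|D|$ to a disc. Take ${\rm div}(f)$ and a connected component of each of two other fibers. These three divisors are disjoint and of square zero, so their classes are proportional. Theorem \ref{thm-three} gives a map with connected fibers onto a curve, contracting $|D|$. By Lemma \ref{lem-push}, no other component of that fiber meets $|D|$. So $|D|$ is the whole fiber, contrary to hypothesis.

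Shrinking $N$ can only decrease the image. The lifts are then the components of the preimage of $N-R$ in $\Ut$, and their number is the index in question. They are pairwise disjoint, so by Theorem \ref{thm-main} there are at most two.
\end{proof}

The example of \S\ref{sub-example} shows that the bound is sharp. Since $D$ is allowed to lie in $R$, we get a statement about the ends of an open surface.

\begin{corollary}
Let $X$ be a compact connected K\"ahler surface, $R\subset X$ a curve, and $Z$ a connected component of $R$. Then at least one of the following holds:
\newline
(1) the intersection matrix of $Z$ is negative definite;
\newline
(2) $Z$ is a fiber of a holomorphic map from $X$ onto a curve;
\newline
(3) the fundamental group of the end of $X-R$ at $Z$ has image of index at most two in $\pi_1(X-R)$.
\end{corollary}
\begin{proof}
The intersection matrix is irreducible, with nonnegative entries off the diagonal. By the Perron--Frobenius theorem, its largest eigenvalue is simple and has an eigenvector with positive entries. If (1) fails, this eigenvalue is nonnegative. When it is zero the eigenvector can be taken rational, and when it is positive we use a close rational approximation. In both cases we obtain a nef effective divisor with support $Z$, to which Theorem \ref{thm-lefschetz} applies.
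\end{proof}

\subsection{Nodal curves}
Let $B$ be an irreducible nodal curve on a surface $X$, with $r(B)$ nodes. Its normalization $\overline{B}\rightarrow X$ is an immersion. Extend this to a local diffeomorphism from a small disc bundle in the normal bundle, and pull back the complex structure. In this way $\overline{B}$ becomes an immersed divisor, of self-intersection $B^2-2r(B)$. If it is of fiber type, then its normal bundle is torsion, and a multiple of $\overline{B}$ moves in the tube.

\begin{theorem}
\label{thm-zariski}
Let $C$ and $E$ be curves without common components on a compact connected K\"ahler surface $X$, where $E$ may be empty. Suppose that $C\cup E$ has normal crossings at every point of $C$, and that every irreducible component $B$ of $C$ satisfies
$$
B^2\geq2r(B).
$$
When equality holds, suppose that $\overline{B}$ is not of fiber type; this is automatic if its normal bundle has infinite order. Then the kernel of
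$$
\pi_1(X-(C\cup E))\rightarrow\pi_1(X-E)
$$
is abelian.
\end{theorem}
\begin{proof}
We follow Nori's argument, with Theorem \ref{thm-main} in place of his weak Lefschetz theorem. Take $R:=C\cup E$, and let $D$ be the normalization of $C$. It is nef, and has no component of fiber type.

For a small tube, $N_i^o$ is homotopy equivalent to an oriented circle bundle over the complement of a finite set in $D_i$. The class of the fiber is central in $\pi_1(N_i^o)$. So each lift $a$ has a meridian $g_a$, lying in the center of $H_a$. These elements are all the conjugates of the meridians of $C$, and they generate the kernel.

Suppose $a$ and $b$ meet. In Lemma \ref{lem-meet}, take for $V$ a bidisc in which $R$ is a union of coordinate axes. Both $g_a$ and $g_b$ stabilize the component over $V-R$ given by the lemma. Its stabilizer is a quotient of the abelian group $\pi_1(V-R)$, so they commute.

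If $a$ and $b$ are disjoint, then $H_a=H_b$ by Theorem \ref{thm-main}. Both meridians are central in this group, so again they commute.
\end{proof}

Fibers have to be excluded. If $S$ is a curve of positive genus, $X=\pp^1\times S$ and $C=\pp^1\times\{x\}$, the kernel is a free group of infinite rank.

Here is an application to plane curves. Let $C\subset\pp^2$ be smooth of degree $d\geq3$. Let $E$ be another curve, not containing $C$ and smooth at the points of $C\cap E$, tangent to $C$ at points $x_l$ with intersection multiplicities $k_l\geq2$ and transverse elsewhere. Blowing up $k_l$ times over each $x_l$ gives normal crossings along the strict transform of $C$, whose normal bundle is $\Oo_C(d)(-\sum k_lx_l)$. Nori's theorem says that the kernel of $\pi_1(\pp^2-(C\cup E))\rightarrow\pi_1(\pp^2-E)$ is abelian if $\sum k_l<d^2$. By Theorem \ref{thm-zariski}, it is still abelian for $\sum k_l=d^2$ whenever this line bundle has infinite order.

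\subsection{A question}
\label{sub-question}
For a general immersed divisor, we get the following substitute for the weak Lefschetz theorem.

\begin{corollary}
Let $D$ be a connected immersed nef divisor which is not of fiber type, and let $H\subset\Gamma$ be the stabilizer of a lift. Then $H\backslash\Gamma/H$ is finite. If $D$ is not flat, then $H$ has finite index.
\end{corollary}
\begin{proof}
The double cosets correspond to the $\Gamma$-orbits of pairs of lifts. If $H$ has finite index there is nothing to prove. Otherwise all pairs of lifts meet, by Theorem \ref{thm-main}, and Lemma \ref{lem-meet} applies. The last statement is Proposition \ref{prop-infinite}(1).
\end{proof}

In particular only finitely many subgroups of $\Gamma$ contain $H$. So $H$ has finite index as soon as it is normal, or is an intersection of subgroups of finite index.

\begin{question}
Suppose $D$ is flat, not of fiber type, and not embedded. Does $H$ always have finite index?
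\end{question}

A positive answer would show that the abelian kernel in Theorem \ref{thm-zariski} is finitely generated, as it is under Nori's strict inequality. A counterexample would have to have infinitely many lifts, any two of which meet.

\end{document}
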